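\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\MM}{{\mathbf M}}
\newcommand{\JJ}{{\mathbf J}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\abs}[1]{\left| #1 \right|}

\begin{document}

\title[Growth of the lower central series of arrangement groups]{%
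How fast do the lower central series ranks of an arrangement group grow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi_r$ be the lower central series ranks of the fundamental group
of the complement of a complex hyperplane arrangement. For fiber-type,
hypersolvable, decomposable and graphic arrangements, the growth rate
$\limsup \phi_r^{1/r}$ is an integer. We show that the growth rates of
line arrangements are dense modulo $1$. Our examples lie in the monomial
arrangement, and for a typical one we determine the rate, up to an error
tending to zero, from the Poincar\'e polynomial. We also prove that a
subarrangement of the monomial arrangement is aspherical as soon as it
contains two of the three pencils and three lines of the third. This
covers our examples, and also gives $K(\pi,1)$ arrangements whose
Poincar\'e polynomials have non-real roots.
\end{abstract}
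\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{}
Let $\A$ be a central arrangement of complex hyperplanes, let $G(\A)$ be
the fundamental group of its complement, and let $\phi_r$ be the rank of
the $r$-th lower central series (LCS) quotient of $G(\A)$. This paper is
about the \emph{growth rate}
\[
\rho(\A)=\limsup_{r\to\infty}\phi_r^{1/r}.
\]

The numbers $\phi_r$ depend only on the intersection lattice, by work of
Kohno \cite{Ko}. They have been computed for fiber-type arrangements by
Falk and Randell \cite{FR}, for hypersolvable ones by Jambu and Papadima
\cite{JP}, for decomposable ones by Papadima and Suciu \cite{PS}, and for
graphic ones by Lima-Filho and Schenck \cite{LS} (see also \cite{KS}).
Each time, the answer is a finite product over positive integers $d$,
\begin{equation}
\label{eq:shape}
\prod_{r=1}^{\infty}(1-t^r)^{\phi_r}=\prod_{d}(1-dt)^{m_d},
\qquad m_d\in\Z .
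\end{equation}
Such a formula forces $\rho(\A)$ to be an integer. For instance, if $\A$
is decomposable and $G(\A)$ is not abelian, then $\rho(\A)$ is the largest
value of the M\"obius function $\mu$ on a rank $2$ flat.

Roos \cite{Ro} found arrangements for which the left side of
\eqref{eq:shape} is not a rational function. One could still hope that
\eqref{eq:shape} always holds to a first approximation, in the sense that
the $\phi_r$ grow at the rate of some free Lie algebra. Our first main
result (Theorem~\ref{thm:growth}) shows that this is far from true:
\emph{the growth rates of complex line arrangements are dense modulo $1$.}
To our knowledge, no arrangement was previously known to have a
non-integral growth rate.

\subsection{}
Let $\zeta=e^{2\pi i/k}$, and let $B$ be a subset of $\Z_k=\Z/k\Z$ with
$b$ elements. We consider the arrangement $\A(k,B)$ in $\C^3$ defined by
\begin{equation}
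\label{eq:family}
xy\,(x^k-z^k)(y^k-z^k)\prod_{s\in B}(y-\zeta^s x).
\end{equation}
We show that $\rho(\A(k,B))$ lies strictly between $k+b-1$ and $k+b$
whenever $k/2+1<b<k$. If $B$ is a random set of density $\theta$, then
\begin{equation}
\label{eq:asymp}
\rho(\A(k,B))=k+b-\frac{1-\theta}{\theta}+o(1)
\qquad\text{as } k\to\infty .
\end{equation}

Up to the error term, \eqref{eq:asymp} is the rate predicted by the
classical LCS formula, which equates the left side of \eqref{eq:shape}
with the Poincar\'e polynomial evaluated at $-t$. That formula holds when
the Orlik--Solomon algebra is Koszul, or, equivalently, when the
complement is a rational $K(\pi,1)$ space \cite{PY}. Le, Lowen and
McCullough \cite{LLM} recently constructed Koszul arrangements that are
not supersolvable, and asked whether every Koszul arrangement is free.
For $k/2+1<b<k$, our arrangements are not free.

\subsection{}
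The second main result (Theorem~\ref{thm:asph}) concerns the full
monomial arrangement, defined by $xyz(x^k-y^k)(x^k-z^k)(y^k-z^k)$.
We prove that \emph{a subarrangement is $K(\pi,1)$ whenever it contains
two of the three pencils of $k$ lines, and at least three lines of the
third.} This was known when the third pencil is complete, by work of
Nakamura \cite{Na} and of Amend, Deligne and R\"ohrle \cite{ADR}, and when
the subarrangement is fiber-type. The theorem allows an arbitrary subset
of the third pencil, and an arbitrary set of coordinate lines.

In particular, all the arrangements $\A(k,B)$ with $b\ge 3$ are
aspherical. Thus non-integral growth rates occur already among $K(\pi,1)$
arrangements. When $b$ is small compared to $\sqrt{k}$, we obtain
$K(\pi,1)$ arrangements whose Poincar\'e polynomials have non-real roots.

\subsection{}
The lower bound for $\rho$ is the Golod--Shafarevich inequality. For the
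upper bound we exhibit two infinite families of relations in the holonomy
Lie algebra, and count the words that avoid their leading terms; the use
of non-overlapping leading words goes back to Anick \cite{An}.

The proof of asphericity uses a nonpositively curved complex of groups.
This method is due to Falk \cite{Fa}, for real line arrangements, and to
Charney and Davis \cite{CD}; see \cite{GH} for a recent development. What
is particular to our setting is the choice of complex: it is a product of
two graphs, in which a whole line of the projective plane is contracted
to a vertex.

We do not obtain an exact formula for the ranks $\phi_r(G(\A(k,B)))$, and
we leave the question from \cite{LLM} open. Remark~\ref{rem:koszul}
explains where our argument stops.

\section{Subarrangements of the monomial arrangement}
\label{sect:state}

Here we describe the combinatorics of our arrangements and state the
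results precisely. We assume throughout that $k\ge 3$.

\subsection{}
\label{subsect:flats}
Besides the three coordinate planes, the full monomial arrangement
consists of the planes
\[
H_a=\{x=\zeta^a z\},\qquad H'_c=\{y=\zeta^c z\},\qquad
H''_s=\{y=\zeta^s x\},
\]
with $a,c,s\in\Z_k$. We also view them as lines in $\PP^2$. The rank $2$
flats of $\A=\A(k,B)$ are the following.
\begin{itemize}
\item One flat lies on $\{x=0\}$ and all the $H_a$. Another lies on
$\{y=0\}$ and all the $H'_c$.
\item One flat, $O$, lies on $\{x=0\}$, $\{y=0\}$, and all the $H''_s$
with $s\in B$.
\item The flat $H_a\cap H'_c$ lies also on $H''_{c-a}$ if $c-a\in B$, and
is a double point otherwise.
\item The flats $H_a\cap\{y=0\}$ and $H'_c\cap\{x=0\}$ are double points.
\end{itemize}
The sum of $\mu$ over these flats is $k^2+kb+4k+b+1$, and
$\abs{\A}=2k+b+2$. Hence the Poincar\'e polynomial of $\A$ is $(1+t)P(t)$,
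where
\begin{equation}
\label{eq:poin}
P(t)=1+(2k+b+1)\,t+k(k+b+2)\,t^2
\end{equation}
is the Poincar\'e polynomial of the projectivized complement. The
reciprocal roots of $P(-t)$ are the numbers $k+Y$, where
\begin{equation}
\label{eq:Y}
Y^2-(b+1)Y+k=0 .
\end{equation}
When $(b+1)^2\ge 4k$, we denote the larger of them by
\[
\lambda(k,b)=k+\tfrac12\Big(b+1+\sqrt{(b+1)^2-4k}\,\Big).
\]

\subsection{}
The first theorem compares $\rho(\A)$ with $\lambda(k,b)$.

\begin{theorem}
\label{thm:growth}
Let $\A=\A(k,B)$ and $b=\abs{B}$.
\begin{enumerate}
\item \label{g1}
If $(b+1)^2\ge 4k$, then $\rho(\A)\ge\lambda(k,b)$.
\item \label{g2}
If $k/2+1<b<k$, then $k+b-1<\rho(\A)<k+b$.
\item \label{g3}
Fix $0<\theta<1$, and put each element of $\Z_k$ in $B$ independently,
with probability $\theta$. As $k\to\infty$,
\[
\rho(\A)-\lambda(k,b)\longrightarrow 0
\quad\text{and}\quad
k+b-\rho(\A)\longrightarrow\frac{1-\theta}{\theta}
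\]
in probability.
\end{enumerate}
\end{theorem}

The second theorem applies to a larger class, in which the coordinate
planes may be kept or discarded at will.

\begin{theorem}
\label{thm:asph}
Let $\A$ be a subarrangement of the full monomial arrangement that
contains all the planes $H_a$, all the planes $H'_c$, and at least three
of the planes $H''_s$. Then the complement of $\A$ is aspherical.
\end{theorem}

As $\theta$ varies, $(1-\theta)/\theta$ takes every positive value. The
two theorems therefore combine as follows.

\begin{corollary}
\label{cor:dense}
The fractional parts of the numbers $\rho(\A)$, as $\A$ ranges over the
$K(\pi,1)$ arrangements in $\C^3$, are dense in $[0,1]$.
\end{corollary}

\begin{corollary}
\label{cor:nonreal}
If $b\ge 3$ and $(b+1)^2<4k$, then $\A(k,B)$ is a $K(\pi,1)$ arrangement
whose Poincar\'e polynomial has two non-real roots. It is neither free,
nor rational $K(\pi,1)$.
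\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:asph} and \eqref{eq:Y}.
The Poincar\'e polynomial of a free arrangement splits over $\Z$
\cite{Te}. If the Orlik--Solomon algebra were Koszul, the series
$1/((1-t)P(-t))$ would have nonnegative coefficients. By Pringsheim's
theorem, one of its poles of least modulus would then be real. But these
poles are the roots of $P(-t)$.
\end{proof}

\section{The lower bound}
\label{sect:lower}

From now until the end of Section~\ref{sect:proof}, $\A=\A(k,B)$, and Lie
algebras are taken over $\Q$. The holonomy Lie algebra $\HH=\HH(\A)$ has a
generator $x_H$ of degree $1$ for each $H\in\A$, and a relation
\begin{equation}
\label{eq:holo}
\Big[x_H,\sum_{H'\supset X}x_{H'}\Big]=0
\end{equation}
for each rank $2$ flat $X$ and each $H\supset X$. By \cite{Ko},
$\dim\HH_r=\phi_r$.

For a graded Lie algebra $\mathfrak g$, let $h_{\mathfrak g}(t)$ be the
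Hilbert series of its enveloping algebra. By the
Poincar\'e--Birkhoff--Witt theorem, this series is multiplicative in
extensions, and
\[
h_{\HH}(t)=\prod_{r\ge 1}(1-t^r)^{-\phi_r}.
\]
For $0<t<1$, this product converges if and only if $\sum\phi_rt^r$ does.
Since $\HH$ maps onto a non-abelian free Lie algebra, $\rho(\A)>1$. Hence
$1/\rho(\A)$ is the radius of convergence of $h_{\HH}$. We write $\preceq$
for the coefficientwise order on power series.

\begin{prop}
\label{prop:lower}
If $(b+1)^2\ge 4k$, then $\rho(\A)\ge\lambda(k,b)$.
\end{prop}

\begin{proof}
The complement of $\A$ is the product of $\C^*$ with the projectivized
complement. Thus $\HH$ is the product of a one-dimensional Lie algebra
with the holonomy Lie algebra $\overline{\HH}$ of the projectivized
complement. By \eqref{eq:poin}, $\overline{\HH}$ has $2k+b+1$ generators
and $k(k+b+2)$ quadratic relations. The Golod--Shafarevich inequality
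\cite{GS} gives
\[
1\preceq h_{\overline{\HH}}(t)\,P(-t).
\]
Since $P(-t)$ vanishes at $t=1/\lambda(k,b)$, the series
$h_{\overline{\HH}}$ cannot converge there.
\end{proof}

\section{The upper bound}
\label{sect:upper}

\subsection{}
Write $u_a$, $v_c$, $w_s$, $p$, $q$ for the generators of $\HH$
corresponding to $H_a$, $H'_c$, $H''_s$, $\{x=0\}$, $\{y=0\}$,
respectively. Set $u=\sum_a u_a$ and $v=\sum_c v_c$. From
\S\ref{subsect:flats} and \eqref{eq:holo} we read off
\begin{equation}
\label{eq:action}
\begin{aligned}
{[w_s,u_a]}&=[u_a,v_{a+s}], &\quad [p,u_a]&=[u_a,u], &\quad [q,u_a]&=0,\\
{[w_s,v_c]}&=[v_c,u_{c-s}], & [p,v_c]&=0, & [q,v_c]&=[v_c,v],
\end{aligned}
\end{equation}
as well as
\begin{equation}
\label{eq:commute}
[v_c,u_a]=0\quad\text{if } c\notin a+B .
\end{equation}

By \eqref{eq:action}, the subalgebra $\nn$ generated by the $u_a$ and the
$v_c$ is an ideal of $\HH$. The quotient $\HH/\nn$ is the holonomy Lie
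algebra of the $b+2$ planes through $O$, which is the product of free Lie
algebras of ranks $b+1$ and $1$. Let $\mm$ be the ideal of $\nn$ generated
by the $u_a$. Then $\nn/\mm$ is generated by the $k$ elements $v_c$, and so
\begin{equation}
\label{eq:reduce}
h_{\HH}(t)\preceq\frac{h_{\mm}(t)}{(1-t)(1-(b+1)t)(1-kt)} .
\end{equation}
It remains to bound $h_{\mm}$.

\subsection{}
Let $\LL$ be the free Lie algebra on the symbols $u_a$ and $v_c$, and let
$\JJ$ be the kernel of $\LL\to\nn$. For $j\ge 1$, let $\MM^j$ be the span
of the Lie monomials that involve at least $j$ of the $u_a$, counted with
multiplicity. Then $\MM=\MM^1$ maps onto $\mm$.

For a word $\gamma=c_1\cdots c_n$ in the alphabet $\Z_k$, possibly empty,
set
\[
\ad(\gamma)=\ad(v_{c_1})\cdots\ad(v_{c_n}),\qquad
u_a(\gamma)=\ad(\gamma)\,u_a .
\]
By Lazard elimination \cite[\S0.3]{Re}, $\MM$ is the free Lie algebra on
the elements $u_a(\gamma)$. Its enveloping algebra $U(\MM)$ is the free
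associative algebra on the same elements, which we call \emph{blocks}. The
block $u_a(\gamma)$ has \emph{index} $a$ and degree $\abs{\gamma}+1$. An
element of $\MM^j$ is a linear combination of products of at least $j$
blocks.

\begin{definition}
A word $\gamma$ is \emph{$a$-admissible} if all its letters lie in $a+B$.
In that case, we also call the block $u_a(\gamma)$ admissible.
\end{definition}

If $\sigma$ is a word in the alphabet $B$, we let $a+\sigma$ be the word
obtained by adding $a$ to each letter. A \emph{splitting}
$(\gamma',\gamma'')$ of a word $\gamma$ is a distribution of its positions
among two subwords, each kept in its original order.

\begin{lemma}
\label{lem:relations}
Suppose $\gamma$ is not $a$-admissible, and let $\sigma$ be a word in $B$.
Then $\JJ$ contains homogeneous elements $r_{a,\gamma}$ and
$R_{a,\gamma,\sigma}$ such that
\begin{align}
r_{a,\gamma}&\equiv u_a(\gamma) &&\bmod \MM^2, \label{eq:r}\\
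R_{a,\gamma,\sigma}&\equiv\sum_{a'\in\Z_k}\ \sum\
\big[u_{a'}(\gamma'\cdot(a'+\sigma')),\,
u_a(\gamma''\cdot(a+\sigma''))\big] &&\bmod \MM^3, \label{eq:R}
\end{align}
where the inner sum is over all splittings $(\gamma',\gamma'')$ of
$\gamma$ and $(\sigma',\sigma'')$ of $\sigma$.
\end{lemma}

\begin{proof}
Define derivations $D_s$ ($s\in B$) and $D$ of $\LL$ by
\[
D_s u_a=[v_{a+s},u_a],\quad D_s v_c=[u_{c-s},v_c],\qquad
D u_a=[u,u_a],\quad D v_c=0 .
\]
By \eqref{eq:action}, they cover $-\ad(w_s)$ and $-\ad(p)$. Hence they
preserve $\JJ$. Moreover, $D_s\MM^j\subset\MM^j$ and
$D\MM^j\subset\MM^{j+1}$. Since $D_sv_c\in\MM$, we have, for every word
$\delta$,
\begin{equation}
\label{eq:append}
D_s\,u_a(\delta)\equiv u_a(\delta\cdot(a+s))\mod \MM^2 .
\end{equation}

Write $\gamma=\gamma_1\cdot c\cdot(a+s_1)\cdots(a+s_n)$, where
$c\notin a+B$ and $s_i\in B$. Put
\[
r_{a,\gamma}=\ad(\gamma_1)\,D_{s_n}\cdots D_{s_1}[v_c,u_a].
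\]
This element lies in $\JJ$ by \eqref{eq:commute}, and satisfies
\eqref{eq:r} by \eqref{eq:append}.

The derivation $D$ commutes with each $\ad(v_c)$. Therefore, modulo
$\MM^3$,
\[
D\,r_{a,\gamma}\equiv\ad(\gamma)[u,u_a]
=\sum_{a'}\sum\,[u_{a'}(\gamma'),u_a(\gamma'')].
\]
For $\sigma=\sigma_1\cdots\sigma_m$, put
$R_{a,\gamma,\sigma}=D_{\sigma_m}\cdots D_{\sigma_1}D\,r_{a,\gamma}$.
Now \eqref{eq:R} follows from \eqref{eq:append} and the Leibniz rule.
\end{proof}

\subsection{}
Fix a subset $I\subset\Z_k$. A block is \emph{high} if its index lies in
$I$, and \emph{low} otherwise. For $a\notin I$, and $\gamma$, $\sigma$ as
in Lemma~\ref{lem:relations}, define an element of $U(\MM)$ by
\begin{equation}
\label{eq:Rbar}
\overline{R}_{a,\gamma,\sigma}=\sum_{a'\in I}\ \sum\
u_{a'}(\gamma'\cdot(a'+\sigma'))\;u_a(\gamma''\cdot(a+\sigma'')),
\end{equation}
where the inner sum is over those splittings for which both blocks are
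admissible.

\begin{prop}
\label{prop:upper}
Let $\cS$ be a finite, nonempty set of triples $(a,\gamma,\sigma)$ for
which the elements $\overline{R}_{a,\gamma,\sigma}$ are linearly
independent, and set
$\pi(t)=\sum_{\cS}t^{\abs{\gamma}+\abs{\sigma}+2}$. Suppose that
$0<\epsilon<b<k$ and
\begin{equation}
\label{eq:eps}
\frac{\epsilon}{k-\epsilon}<\pi\Big(\frac{1}{k+b}\Big).
\end{equation}
Then $\rho(\A)\le k+b-\epsilon$.
\end{prop}

\begin{proof}
Order the blocks totally, with the high ones above the low ones. Among the
finitely many products of blocks of a given degree, declare those with
fewer factors to be larger, and break ties lexicographically from the
left. This order is compatible with multiplication. Let $\mathcal I$ be
the kernel of $U(\MM)\to U(\mm)$. Then $U(\mm)$ is spanned by the products
that are not leading terms of homogeneous elements of $\mathcal I$.

By \eqref{eq:r}, each non-admissible block is a leading term. Next,
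consider the two-factor part of $R_{a,\gamma,\sigma}$. By subtracting left
and right multiples of elements of the form \eqref{eq:r}, we may delete
from it all products with a non-admissible factor; this changes no other
product with at most two factors. If $a\notin I$, the remaining two-factor
terms that begin with a high block add up to
$\overline{R}_{a,\gamma,\sigma}$, and they are larger than all the other
terms. Gaussian elimination, applied in each degree, thus produces a set
$\Pi$ of leading terms with generating function $\pi(t)$. Each element of
$\Pi$ is a high admissible block followed by a low admissible block.

It follows that $h_{\mm}\preceq F$, where $F(t)$ counts the sequences of
admissible blocks with no consecutive pair in $\Pi$. The admissible blocks
have generating function $g(t)=kt/(1-bt)$. Append a block to a sequence
counted by $F$. The result is either a nonempty sequence of the same kind,
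or such a sequence followed by a pair from $\Pi$. Every sequence of either
form arises in this way exactly once, because no pair in $\Pi$ ends in a
high block. Hence $Fg=(F-1)+F\pi$, that is,
\[
F(t)=\frac{1}{1-g(t)+\pi(t)} .
\]

Set $t_0=1/(k+b)$ and $t_1=1/(k+b-\epsilon)$. On $(0,t_0]$ we have
$g\le 1$ and $\pi>0$. On $[t_0,t_1]$ we have
\[
1-g(t)+\pi(t)\ge 1-g(t_1)+\pi(t_0)=\pi(t_0)-\frac{\epsilon}{k-\epsilon}>0 .
\]
So the rational function $F$ has no pole in $[0,t_1]$. Its coefficients
are nonnegative, and so it converges at $t_1$, by Pringsheim's theorem.
Finally, $t_1<1/k\le 1/(b+1)$. By \eqref{eq:reduce}, $h_{\HH}$ converges
at $t_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}
\label{sect:proof}

Part \eqref{g1} is Proposition~\ref{prop:lower}.

\subsection{Proof of Part \eqref{g2}}
At $Y=b-1$, the left side of \eqref{eq:Y} equals $k-2(b-1)$, which is
negative. Hence \eqref{eq:Y} has real roots, and $\lambda(k,b)>k+b-1$.
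Part \eqref{g1} now gives the first inequality.

Since $0<b<k$, we may choose $a$, $a'$, $c$ with $c\notin a+B$ and
$c\in a'+B$. Take $I=\{a'\}$, and let $\cS$ consist of the single triple
$(a,c,\emptyset)$. Then $\overline{R}_{a,c,\emptyset}=u_{a'}(c)\,u_a\ne 0$,
and $\pi(t)=t^3$. Condition \eqref{eq:eps} holds for small $\epsilon>0$,
and so $\rho(\A)<k+b$. \hfill\qed

\subsection{}
For Part \eqref{g3} we need a much larger set $\cS$. Identify $\Z_k$ with
$\{0,\dots,k-1\}$. Let $I$ consist of the multiples of
$\lceil k^{1/2}\rceil$ in this range, and set $\ell=\lceil k^{3/4}\rceil$.
Fix an integer $N\ge 1$. We say that $B$ is \emph{$N$-spread} if, for every
$a\in\Z_k$ and every set $S\subset\Z_k$ with $\abs{S}\le N$, there is
\[
a'\in I\cap\{a+1,\dots,a+\ell\}\quad\text{with}\quad S\subset a'+B .
\]

\begin{lemma}
\label{lem:random}
For fixed $N$ and $\theta$, the random set $B$ is $N$-spread with
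probability tending to $1$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Fix $a$ and $S\neq\emptyset$. For large $k$, there are at least
$k^{1/4}/2$ candidates for $a'$. Each translate $S-a'$ meets at most $N^2$
translates of $S$, itself included. So we may select $k^{1/4}/(2N^2)$
candidates for which the sets $S-a'$ are disjoint. The corresponding
events $S-a'\subset B$ are independent, and each has probability at least
$\theta^N$. There are at most $k^{N+1}$ pairs $(a,S)$. Hence $B$ fails to
be $N$-spread with probability at most
$k^{N+1}(1-\theta^N)^{k^{1/4}/(2N^2)}$, which tends to $0$.
\end{proof}

Let $\cS_N$ be the set of triples $(a,\gamma,\sigma)$ such that:
\begin{itemize}
\item $a\notin I$, and $\gamma$ is not $a$-admissible;
\item $\sigma$ is a word in $B$, and each letter of $a+\sigma$ is less
than $k-\ell$;
\item $\abs{\gamma}+\abs{\sigma}\le N$.
\end{itemize}

\begin{lemma}
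\label{lem:indep}
If $B$ is $N$-spread, the elements $\overline{R}_{a,\gamma,\sigma}$ with
$(a,\gamma,\sigma)\in\cS_N$ are linearly independent.
\end{lemma}

\begin{proof}
The \emph{height} of a triple is the sum, taken in $\Z$, of the letters of
$\gamma$ and of $a+\sigma$. Given $(a,\gamma,\sigma)\in\cS_N$, choose
$a'=a+\delta\in I$, with $1\le\delta\le\ell$, such that $\gamma$ is
$a'$-admissible. Attach to the triple the product of admissible blocks
\[
m_{a,\gamma,\sigma}=u_{a'}(\gamma)\,u_a(a+\sigma).
\]

Suppose this product occurs in
$\overline{R}_{\tilde a,\tilde\gamma,\tilde\sigma}$, for some triple in
$\cS_N$. Then $\tilde a=a$, and there are splittings of $\tilde\gamma$ and
$\tilde\sigma$ with
\[
\gamma=\tilde\gamma'\cdot(a'+\tilde\sigma'),\qquad
a+\sigma=\tilde\gamma''\cdot(a+\tilde\sigma'').
\]
The letters of $a+\tilde\sigma$ are less than $k-\ell$. So each letter of
$a'+\tilde\sigma'$ exceeds the corresponding letter of $a+\tilde\sigma'$
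by exactly $\delta$. Consequently, the height of $(a,\gamma,\sigma)$
exceeds that of $(a,\tilde\gamma,\tilde\sigma)$ by
$\delta\abs{\tilde\sigma'}$.

If the two heights are equal, then $\tilde\sigma'$ is empty, and $\gamma$
is a subword of $\tilde\gamma$. If, in addition,
$\abs{\tilde\gamma}=\abs{\gamma}$, then the two triples coincide, and the
splittings are unique. Now order the triples by increasing height, and
then by decreasing $\abs{\gamma}$. We have shown that the matrix of
coefficients of the products $m_{a,\gamma,\sigma}$ in the elements
$\overline{R}_{\tilde a,\tilde\gamma,\tilde\sigma}$ is triangular, with
$1$'s on the diagonal.
\end{proof}

\subsection{Proof of Part \eqref{g3}}
All limits below are in probability. We have $b/k\to\theta$. In
particular, $\lambda(k,b)$ is defined with probability tending to $1$. The
larger root $Y$ of \eqref{eq:Y} satisfies $Y/k\to\theta$ and $Y=b+1-k/Y$.
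Therefore
\begin{equation}
\label{eq:lambdalim}
k+b-\lambda(k,b)\longrightarrow\frac{1-\theta}{\theta}.
\end{equation}

Fix $N$, and let $\pi$ be the polynomial attached to $\cS_N$. The number
of triples in $\cS_N$ with $\abs{\gamma}=i$ and $\abs{\sigma}=j$ is at
least $(k-\abs{I})(k^i-b^i)(b-\ell)^j$, provided $b>\ell$. Since $\abs{I}$
and $\ell$ are $o(k)$, we get
\[
k\,\pi\Big(\frac1{k+b}\Big)\ge\epsilon_N-o(1),\quad\text{where}\quad
\epsilon_N=\sum_{i+j\le N}\frac{(1-\theta^i)\,\theta^j}{(1+\theta)^{i+j+2}} .
\]
Summing the geometric series, we find
\[
\lim_{N\to\infty}\epsilon_N=\frac{1}{(1+\theta)^2}
\Big(\frac{1+\theta}{\theta}-(1+\theta)\Big)(1+\theta)
=\frac{1-\theta}{\theta}.
\]

Given $0<\epsilon<(1-\theta)/\theta$, choose $N$ with
$\epsilon_N>\epsilon$. By Lemmas~\ref{lem:random} and~\ref{lem:indep}, the
hypotheses of Proposition~\ref{prop:upper} hold with probability tending
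to $1$. In that event,
\[
\lambda(k,b)\le\rho(\A)\le k+b-\epsilon .
\]
Together with \eqref{eq:lambdalim}, this proves both assertions.
\hfill\qed

\section{Proof of Theorem~\ref{thm:asph}}
\label{sect:asph}

\subsection{}
\label{subsect:criterion}
We first recall the criterion we will use. Let $K$ be a finite, connected,
regular $2$-dimensional cell complex whose cells are convex Euclidean
polygons. Let $M$ be a connected manifold, and let
$\varphi\colon M\to K$ be continuous. For each cell $\sigma$, let
$M_\sigma$ be the preimage of the open star of $\sigma$. Assume:
\begin{enumerate}
\item[(i)] Each $M_\sigma$ is nonempty, connected, and aspherical. We
write $G_\sigma$ for its fundamental group.
\item[(ii)] $G_\sigma$ is trivial for each $2$-cell $\sigma$, and
$G_e\to G_\nu$ is injective whenever $\nu$ is a vertex of the edge $e$.
\end{enumerate}

The link $L_\nu$ of a vertex $\nu$ is a metric graph. Its vertices are the
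edges $e$ of $K$ at $\nu$, and its edges are the corners at $\nu$, with
length equal to the angle. The union of the sets $M_e$, for $e$ at $\nu$,
is a graph of spaces over $L_\nu$, with vertex groups $G_e$ and trivial
edge groups. The \emph{developed link} $\widetilde{L}_\nu$ is the quotient
of the corresponding Bass--Serre tree by the kernel of
$\pi_1\big(\bigcup_e M_e\big)\to G_\nu$.

\begin{prop}
\label{prop:criterion}
If no developed link contains an embedded cycle of length less than
$2\pi$, then $M$ is aspherical.
\end{prop}

\begin{proof}
This is standard; compare \cite{Co}, \cite{CD}, \cite{Fa}. The spaces
$M_\sigma$ define a complex of groups over $K$, whose fundamental group is
$\pi_1(M)$ by van Kampen's theorem. The hypothesis says that this complex
of groups is nonpositively curved. By \cite[Theorem~III.$\mathcal C$.4.17]{BH},
each $G_\sigma$ injects into $\pi_1(M)$, and the simply connected
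development $\widetilde K$ is CAT$(0)$, hence contractible.

In the universal cover $\widetilde M$, the components of the preimages of
the $M_\sigma$ are therefore contractible. They correspond to the cells of
$\widetilde K$, with incidence given by reverse inclusion, and each point
of $\widetilde M$ lies in a smallest one. By McCord's theorem
\cite[Theorem~6]{Mc}, $\widetilde M$ is weakly equivalent to the face
poset of $\widetilde K$. Hence it is contractible.
\end{proof}

\subsection{}
Let $\A$ be as in Theorem~\ref{thm:asph}, and set
$B=\{s\mid H''_s\in\A\}$, so that $b\ge 3$. It is enough to show that the
complement $M$ of $\A$ in $\PP^2$ is aspherical.

Let $\Sigma$ be $\PP^1$ minus the $k$-th roots of unity. The points
$(0:1:0)$ and $(1:0:0)$ do not lie in $M$, so there is a continuous map
\[
f\colon M\to\Sigma\times\Sigma,\qquad (x:y:z)\mapsto(x/z,\,y/z).
\]
Let $(\xi,\eta)$ be the coordinates on $\Sigma\times\Sigma$. We call the
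following curves \emph{removed}:
\begin{itemize}
\item $\xi=\infty$ and $\eta=\infty$;
\item $\eta=\zeta^s\xi$, for $s\in B$;
\item $\xi=0$ if $\{x=0\}\in\A$, and $\eta=0$ if $\{y=0\}\in\A$.
\end{itemize}
The map $f$ identifies $M\setminus\{z=0\}$ with the complement of the
removed curves. If $\{z=0\}\notin\A$, it sends the rest of $M$ to the
point $(\infty,\infty)$.

The function $\omega(\xi)=(1+\xi^k)/(1-\xi^k)$ exhibits $\Sigma$ as a
$k$-fold cyclic cover of $\C$, branched over $\omega(0)=1$ and
$\omega(\infty)=-1$. Put $\tau=\re\omega$. The set $\{\abs{\tau}<1\}$
consists of $k$ strips $S_j$, numbered so that $\zeta S_j=S_{j+1}$. Let
$\Gamma$ be the graph with two vertices, $0$ and $\infty$, joined by $k$
open edges $e_j\cong(-1,1)$. Define $\psi\colon\Sigma\to\Gamma$ by sending
$\{\tau\ge 1\}$ to $0$, sending $\{\tau\le -1\}$ to $\infty$, and mapping
$S_j$ to $e_j$ by $\tau$. Note that
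\[
\Sigma_0=\{\tau>-1\}=\{\xi\in\C\mid\re\xi^k<1\}
\]
is star-shaped about $0$, and that $\xi\mapsto 1/\xi$ takes it to
$\{\tau<1\}$.

Let $K$ be the square complex $\Gamma\times\Gamma$, with each square
$e_j\times e_{j'}$ such that $j'-j\in B$ cut along its diagonal from
$(0,0)$ to $(\infty,\infty)$. Thus the cells of $K$ are Euclidean squares
and right isosceles triangles. Set $\varphi=(\psi\times\psi)\circ f$.

Each edge $e$ of $K$ determines a curve $C_e$ in $\Sigma\times\Sigma$. For
the diagonal of $e_j\times e_{j'}$, it is $\eta=\zeta^{j'-j}\xi$. For
$\{0\}\times e_j$, it is $\xi=0$, and similarly for the other sides of the
squares.

\begin{lemma}
\label{lem:local}
The map $\varphi$ satisfies {\rm (i)} and {\rm (ii)}. Moreover:
\begin{enumerate}
\item \label{l1}
For an edge $e$, the group $G_e$ is infinite cyclic, generated by a
meridian of $C_e$, if $C_e$ is removed. Otherwise it is trivial.
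\item \label{l2}
For a vertex $\nu$, the meridians of any set of at most four removed
curves through $\nu$ are linearly independent in $H_1(G_\nu;\Q)$.
\item \label{l3}
If $\nu$ is $(0,0)$ or $(\infty,\infty)$, any two meridians of distinct
removed curves through $\nu$ freely generate a free subgroup of $G_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ is a $2$-cell, then $M_\sigma\cong\sigma\times\R^2$. If
$\sigma$ is a diagonal edge, then, in the coordinates $\omega(\xi)$ and
$\omega(\eta)$, the set $M_\sigma$ is a product of two strips, minus the
diagonal. It has the homotopy type of a circle.

Next, let $\sigma$ be the vertex $(0,\infty)$, or an edge at this vertex.
The triangles at $(0,\infty)$ are given by $\tau(\xi)>\tau(\eta)$. For
$0\le\kappa\le 1/2$, move $\xi$ within its strip by
$\omega\mapsto\omega+\kappa(1-\tau)$, and move $\eta$ within its strip by
$\omega\mapsto\omega-\kappa(1+\tau)$. Points outside the strips stay
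fixed. This homotopy preserves both $M_\sigma$ and its subset
$\{\tau(\xi)>0>\tau(\eta)\}$, and it carries the first into the second.
That subset is a product of two open discs, minus the removed curves among
$\xi=0$ and $\eta=\infty$ that meet it. So $M_\sigma$ has the homotopy
type of a torus of dimension at most $2$, whose fundamental group has the
corresponding meridians as a basis. The vertex $(\infty,0)$ and its edges
are treated in the same way. This accounts for all edges of $K$.

The set $M_{(0,0)}$ is the star-shaped domain $\Sigma_0\times\Sigma_0$,
minus $m\ge b$ lines through the origin. It is homotopy equivalent to the
complement of these lines in $\C^2$. This complement is aspherical, and
the $m$ meridians form a basis of its first homology. If $\{z=0\}\in\A$,
the same description applies to $M_{(\infty,\infty)}$, in the coordinates
$1/\xi$ and $1/\eta$, with $m=b+2$.

If $\{z=0\}\notin\A$, then $(x:y:z)\mapsto(x:y:\kappa z)$,
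$0\le\kappa\le 1$, deformation retracts $M_{(\infty,\infty)}$ onto
$M\cap\{z=0\}$. This is a sphere with $m=b+2\ge 5$ punctures, and the
meridians of the removed curves become loops around the punctures. The
only linear relation among them involves all $m$ of them.

This proves (i), \eqref{l1}, and \eqref{l2}, and (ii) follows. For
\eqref{l3}, note that in each case $G_\nu$ maps to the fundamental group
of a sphere with $m\ge 3$ punctures. The images of the two meridians are
independent in homology. So they generate a non-cyclic subgroup of a free
group, and form a basis of that subgroup.
\end{proof}

\subsection{}
In view of Proposition~\ref{prop:criterion}, the next lemma completes the
proof of Theorem~\ref{thm:asph}.

\begin{lemma}
\label{lem:girth}
Every embedded cycle in a developed link $\widetilde{L}_\nu$ has length at
least $2\pi$.
\end{lemma}

\begin{proof}
The link $L_\nu$ is a complete bipartite graph $K_{k,k}$ with edges of
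length $\pi/2$. When $\nu$ is $(0,0)$ or $(\infty,\infty)$, the edges
$(j,j')$ with $j'-j\in B$ are subdivided at their midpoints. Thus $L_\nu$
has no cycle shorter than $2\pi$.

We also note that distinct vertices $e$, $e'$ of $L_\nu$ with $C_e=C_{e'}$
are at distance $\pi$. Indeed, they either lie on the same side of
$K_{k,k}$, or are the midpoints of two disjoint edges.

Suppose $\widetilde{L}_\nu$ has an embedded cycle of length less than
$2\pi$. It projects to a closed walk $W$ in $L_\nu$, whose image must be a
tree $T$. The walk runs over each edge of $T$ at least twice, so the total
length of $T$ is less than $\pi$. Hence $T$ has at most four vertices, and
these determine distinct curves.

The part of the graph of spaces lying over $T$ has fundamental group the
free product of the groups $G_e$, for $e\in T$. Let $f_1,\dots,f_n$ be the
successive vertices of $W$. The cycle provides elements $g_i\in G_{f_i}$
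such that
\begin{equation}
\label{eq:word}
g_1\cdots g_n=1\quad\text{in } G_\nu ,
\end{equation}
and $g_i\ne 1$ whenever $W$ reverses direction at $f_i$.

Each $g_i$ is trivial or a power of a meridian of $C_{f_i}$. By
Lemma~\ref{lem:local}\eqref{l2}, the exponents occurring at any one vertex
of $T$ add up to zero. At a leaf of $T$ the walk always reverses, so all
exponents there are nonzero. It follows that $W$ visits each leaf at least
twice, and so runs over the adjacent edge at least four times.

If $T$ had more than one edge, it would have two distinct edges adjacent
to leaves, and $W$ would have length at least $8\cdot\pi/4=2\pi$. So $T$
is a single edge. Since $W$ runs over it at least four times, its length
is $\pi/4$, and so $\nu$ is $(0,0)$ or $(\infty,\infty)$. But then
\eqref{eq:word} is an alternating product of nonzero powers of meridians
of two distinct removed curves. This contradicts
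Lemma~\ref{lem:local}\eqref{l3}.
\end{proof}

\section{Examples}
\label{sect:examples}

We close with the smallest instances of the two theorems, and with some
comments on their limits.

\begin{example}
The smallest arrangement covered by Theorem~\ref{thm:growth}\eqref{g2} has
$k=5$ and $b=4$. It consists of the $16$ planes
\[
xy\,(x^5-z^5)(y^5-z^5)(x^4+x^3y+x^2y^2+xy^3+y^4)=0 .
\]
It is a $K(\pi,1)$ arrangement, with $P(t)=1+15t+55t^2$, and
\[
8.618\ldots=\tfrac12\big(15+\sqrt5\,\big)\le\rho(\A)<9 .
\]
The largest value of $\mu$ on a rank $2$ flat is $5$. More generally, for
$b=k-1$ that value is $k$, while $\rho(\A)>2k-2$. So the ranks $\phi_r$
grow at nearly twice the rate of the sum of their local contributions,
which is their exact value in the decomposable case.
\end{example}

\begin{example}
For $k=5$ and $b=3$ we get $K(\pi,1)$ arrangements of $15$ planes with
$P(t)=1+14t+50t^2$. The reciprocal roots of $P(-t)$ are $7\pm i$. Keeping
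$b=3$ and letting $k$ grow, we obtain $K(\pi,1)$ arrangements for which the
discriminant of $P$, namely $16-4k$, tends to $-\infty$.
\end{example}

\begin{remark}
Theorem~\ref{thm:asph} needs some hypothesis on $b$. The arrangement
$\A(k,\emptyset)$ is a union of two pencils meeting transversally. By
\cite{OS}, its projectivized complement has fundamental group
$F_k\times F_k\times\Z$. This group contains $\Z^3$, so the complement, an
affine surface, is not aspherical.
\end{remark}

\begin{remark}
\label{rem:koszul}
For $k/2+1<b<k$, the algebraic integer $\lambda(k,b)$ lies strictly
between $k+b-1$ and $k+b$. It is therefore irrational, and $\A(k,B)$ is
not free. If the Orlik--Solomon algebra of any one of these arrangements
were Koszul, we would have $\rho(\A)=\lambda(k,b)$, and a negative answer
to \cite[Question~9.2]{LLM}. Theorem~\ref{thm:growth}\eqref{g3} is
consistent with this possibility, but does not establish it.

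The difficulty lies with long words. If $\gamma$ contains every letter of
$\Z_k$, then it is not $a'$-admissible for any $a'$, and the product
$m_{a,\gamma,\sigma}$ used in Lemma~\ref{lem:indep} is no longer
available. The contribution of such words to the growth rate disappears as
$k\to\infty$, but an exact LCS formula would have to account for them.
\end{remark}

\end{document}
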